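\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newenvironment{Proof}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\tD}{\mathbb{D}}
\newcommand{\tI}{\mathbb{I}}
\newcommand{\tT}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\Tm}{T_{\max}}

\title{A regularity criterion for the Navier-Stokes-Fourier system in terms of the density and the temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

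\begin{document}
\maketitle

\begin{abstract}
We prove that a weak solution of the full Navier-Stokes-Fourier system with temperature dependent transport coefficients and $W^{3,2}$ data is regular as long as the density is bounded above and away from zero and the temperature is bounded above. Nothing is assumed about the velocity. For strong solutions, the criterion covers general equations of state and arbitrary shear and bulk viscosities. The key point is that, around each point, a bounded temperature is nearly constant on all but a fixed number of dyadic scales.
\end{abstract}

{\bf Key words:} Navier-Stokes-Fourier system, weak solution, conditional regularity, temperature dependent viscosity

\tableofcontents

\section{Introduction}

A compressible, viscous and heat conducting fluid filling a bounded domain $\Omega\subset R^3$ is characterized by its density $\vr$, absolute temperature $\vt$ and velocity $\vu$. These fields obey the \emph{Navier-Stokes-Fourier system}:

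\medskip
\centerline{\textsc{Conservation of mass:}}
\begin{equation}\label{mass}
\partial_t\vr+\Div(\vr\vu)=0;
\end{equation}
\centerline{\textsc{Balance of momentum:}}
\begin{equation}\label{mom}
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr,\vt)=\Div\tS(\vt,\nabla\vu);
\end{equation}
\centerline{\textsc{Balance of internal energy:}}
\begin{equation}\label{en}
\partial_t(\vr e(\vr,\vt))+\Div(\vr e(\vr,\vt)\vu)-\Div(\kappa(\vt)\nabla\vt)=\tS(\vt,\nabla\vu):\nabla\vu-p(\vr,\vt)\Div\vu.
\end{equation}
Here $p$ is the pressure, $e$ the specific internal energy, $\kappa$ the heat conductivity, and
\begin{equation}\label{stress}
\tS(\vt,\nabla\vu)=2\mu(\vt)\tD(\vu)+\eta(\vt)\Div\vu\,\tI,\qquad
\tD(\vu)=\tfrac12(\nabla\vu+\nabla^t\vu)-\tfrac13\Div\vu\,\tI.
\end{equation}
The boundary and initial conditions are
\begin{equation}\label{bc}
\vu|_{\partial\Omega}=0,\qquad \nabla\vt\cdot\mathbf n|_{\partial\Omega}=0,\qquad (\vr,\vt,\vu)(0,\cdot)=(\vr_0,\vt_0,\vu_0).
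\end{equation}

\subsection{Weak and dissipative solutions}

For large data, strong solutions are known to exist for a short time, see Valli \cite{Va}. Global weak solutions were constructed by Feireisl and Novotn\'y \cite{FN}. They satisfy a relative entropy inequality, and so coincide with the strong solution while the latter exists \cite{FN12,FNS}. A regularity criterion for weak solutions therefore amounts to a continuation criterion for strong ones. However, the existence theory of \cite{FN} needs $\mu$ and $\kappa$ to grow with the temperature. Criteria proved for constant viscosity do not apply to it.

\subsection{Regularity criteria}

Nash \cite{Na} suggested that a flow should stay smooth unless a gross singularity occurs, such as an infinite density or temperature. For \emph{constant} transport coefficients this is well understood. Under a restriction on the ratio of the viscosities, Fan, Jiang and Ou \cite{FJO} proved continuation if $\vt$ is bounded and $\nabla\vu\in L^1(0,T;L^\infty)$, Sun, Wang and Zhang \cite{SWZ} if $\vr$, $1/\vr$, $\vt$ are bounded, and Wen and Zhu \cite{WZ} if $\vr$, $\vt$ are bounded. Feireisl, Wen and Zhu \cite{FWZ} removed the restriction and weakened the bound on $\vt$ to an integral one. These results concern the perfect gas, as does the Serrin type criterion of \cite{HLW}. Inhomogeneous boundary data and general equations of state are treated in \cite{BFM,ABC}, assuming that $\vr$, $\vt$ and $\vu$ are bounded.

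For the weak solutions of \cite{FN}, Feireisl, Novotn\'y and Sun \cite{FNS} proved regularity provided $\nabla\vu\in L^\infty((0,T)\times\Omega)$. Feireisl and Sun \cite{FS} obtained regularity of a class of very weak solutions if $\vu$, $\vt$ are bounded and $\Div\vu\in L^1(0,T;L^\infty)$. Recently, Chaudhuri, Mucha, Piasecki and Yang \cite{CMPY} allowed variable transport coefficients and proved interior H\"older continuity of $\vt$ by De Giorgi's method. Their assumptions include a positive lower bound on $\vt$ and $\nabla\vu\in L^q((0,T)\times\Omega)$ with $q>5$. All the criteria known to us for a temperature dependent viscosity involve the velocity. We show that this is unnecessary:

\begin{center}
\fbox{\parbox{0.9\textwidth}{A weak solution with regular data is regular as long as $\vr$, $1/\vr$ and $\vt$ are bounded.}}
\end{center}

This extends the criterion of \cite{SWZ} to variable coefficients, and it contains the theorem of \cite{FNS}. Unlike \cite{WZ,FWZ}, we do have to exclude vacuum; see Section \ref{c}.

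The difficulty is that (\ref{mom}) is a \emph{system} whose coefficients $\mu(\vt)$, $\eta(\vt)$ are at first only bounded and measurable. Continuity of $\vt$ requires control of the heat source $\tS:\nabla\vu$, which in turn seems to require continuity of $\vt$. We proceed as follows.

\begin{itemize}
\item An upper bound on $\vt$ limits the heat that friction can produce in a small cylinder. In Section \ref{f} this gives a Morrey estimate for $\nabla\vu$, the bound $\vu\in L^8$, and a positive lower bound on $\vt$, even without bulk viscosity.

\item Up to a small error, $\vt$ is a supersolution. Whenever it is not nearly constant on a cylinder, its infimum over a smaller cylinder is larger by a fixed amount. At each point this can happen on at most $N$ dyadic scales, with $N$ independent of the point (Section \ref{gr}).

\item The exceptional scales may be arbitrarily small, so this is not a modulus of continuity. Still, a Campanato iteration for (\ref{mom}) loses only a fixed factor at each of them. We obtain H\"older continuity of $\vu$, and then of $\vt$ (Sections \ref{hv} and \ref{ht}).

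\item The higher order estimates occupy Sections \ref{el}--\ref{full}. They use the material derivative as in Hoff \cite{Ho} and a splitting of the velocity as in \cite{SWZ}.
\end{itemize}

\section{Preliminaries, main results}

Throughout, $\Omega$ is a bounded domain with smooth boundary. The functions $p$, $e$ and the entropy $s$ are smooth on $(0,\infty)^2$, the functions $\mu$, $\eta$, $\kappa$ are smooth on $(0,\infty)$, and
\begin{equation}\label{gen}
\vt Ds=De+pD(1/\vr),\qquad p_\vr>0,\qquad c:=\vr e_\vt>0,\qquad \mu>0,\quad\eta\ge0,\quad\kappa>0.
\end{equation}
The letter $c$ always stands for this heat capacity. To dispense with a lower bound on $\vt$ we use a hypothesis on low temperatures:

\begin{itemize}
\item[(L)] For each $M>1$, the functions $p$, $e$, $c$, $p_\vt/c$, $\mu^{\pm1}$, $\eta$, $\kappa^{\pm1}$ are bounded on $[1/M,M]\times(0,M]$. Moreover, $s(\vr,\vt)\to\inf s\in[-\infty,\infty)$ as $\vt\to0$, uniformly in $\vr\in[1/M,M]$.
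\end{itemize}

It holds for the perfect gas if $\mu$, $\eta$, $\kappa$ are continuous up to $\vt=0$ and $\mu(0),\kappa(0)>0$. For weak solutions we adopt the structure used in \cite{FNS}:

\begin{itemize}
\item[(W)] With $Z=\vr/\vt^{3/2}$ and $a>0$,
\[
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad \vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\qquad s=S(Z)+\frac{4a\vt^3}{3\vr}.
\]
Here $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$, $\lim_{Z\to\infty}P(Z)/Z^{5/3}>0$, $\lim_{Z\to\infty}S(Z)=0$, and
\[
0<\Gamma(Z):=\frac{\frac53P(Z)-P'(Z)Z}{Z}\le C,\qquad S'(Z)=-\frac{3\Gamma(Z)}{2Z}.
\]
Further, $\mu,\kappa\in C^1[0,\infty)$, $\eta=0$, $|\mu'|\le C$, and, for some $\Lambda\in(2/5,1]$,
\[
C^{-1}\le\frac{\mu(\vt)}{1+\vt^\Lambda}\le C,\qquad C^{-1}\le\frac{\kappa(\vt)}{1+\vt^3}\le C.
\]
\end{itemize}

Hypothesis (W) implies (L). Indeed, $P(Z)/Z^{5/3}$ is decreasing, so $p$ and $e$ are bounded where required. The entropy is positive and tends to $0$ with $\vt$. Finally,
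\begin{equation}\label{cW}
0<p_\vt=\tfrac32\vr\Gamma+\tfrac43a\vt^3\le c=\tfrac94\vr\Gamma+4a\vt^3.
\end{equation}

\subsection{Strong and weak solutions}

We consider initial data such that
\begin{equation}\label{data}
\begin{gathered}
\vr_0,\vt_0,\vu_0\in W^{3,2}(\Omega),\qquad \inf\vr_0>0,\qquad\inf\vt_0>0,\\
\vu_0=0,\quad\nabla\vt_0\cdot\mathbf n=0,\quad\nabla p(\vr_0,\vt_0)=\Div\tS(\vt_0,\nabla\vu_0)\quad\mbox{on }\partial\Omega.
\end{gathered}
\end{equation}
A \emph{strong solution} on $[0,\tau]$ is a solution of (\ref{mass})--(\ref{bc}) with $\vr,\vt>0$ in $[0,\tau]\times\overline\Omega$ and
\[
\vr,\vt,\vu\in C([0,\tau];W^{3,2}),\qquad\vt,\vu\in L^2(0,\tau;W^{4,2}),\qquad\partial_t\vt,\partial_t\vu\in L^2(0,\tau;W^{2,2}).
\]
The local theory is due to Valli \cite[Theorem A and Remark 3.3]{Va}; see also \cite[Section 3]{FNS}.

\begin{Proposition}\label{Ploc}
Under (\ref{gen}) and (\ref{data}) there is a unique strong solution on a maximal interval $[0,\Tm)$. If $\Tm<\infty$, then
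$\|(\vr,\vt,\vu)(t)\|_{W^{3,2}}+\|(1/\vr,1/\vt)(t)\|_{L^\infty}$ is unbounded on $[0,\Tm)$.
\end{Proposition}

By a \emph{weak (dissipative) solution} we mean one in the sense of \cite[Section 2.1]{FNS}: it satisfies the relative entropy inequality and has the integrability listed in Proposition 2.1 of that paper. Under (W), such solutions exist on every interval $(0,T)$, see \cite{FN,FN12}. We use only the following property, which is \cite[Proposition 3.2]{FNS}.

\begin{Proposition}\label{Pws}
Assume (W) and (\ref{data}). A weak (dissipative) solution on $(0,T)$ coincides with the strong solution with the same data for $t<\min\{T,\Tm\}$.
\end{Proposition}

\subsection{Main results}

\begin{Theorem}\label{Tweak}
Assume (W) and (\ref{data}). Let $(\vr,\vt,\vu)$ be a weak (dissipative) solution on $(0,T)$, $T<\infty$, such that for some $M>1$
\begin{equation}\label{hyp}
1/M\le\vr\le M,\qquad\vt\le M\qquad\mbox{a.e. in }(0,T)\times\Omega.
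\end{equation}
Then it is a strong solution on $[0,T]$, and it is the only weak (dissipative) solution with these data.
\end{Theorem}

Condition (\ref{hyp}) is also necessary for the conclusion. The theorem follows from a continuation principle in which no growth conditions are needed.

\begin{Theorem}\label{Tstrong}
Assume (\ref{gen}) and (\ref{data}). Let $T\le\Tm$ be finite, and let the strong solution satisfy (\ref{hyp}). Suppose that either (L) holds or $\vt\ge1/M$ in $(0,T)\times\Omega$. Then $T<\Tm$.
\end{Theorem}

\begin{Corollary}\label{Cor}
In Theorem \ref{Tweak}, condition (\ref{hyp}) may be replaced by $\Div\vu\in L^1(0,T;L^\infty(\Omega))$ together with one of the conditions
\[
\mbox{\rm(i)}\ \ \vt\in L^\infty((0,T)\times\Omega),\qquad\qquad\mbox{\rm(ii)}\ \ \tD(\vu)\in L^2(0,T;L^\infty(\Omega)).
\]
In particular, $\nabla\vu\in L^2(0,T;L^\infty(\Omega))$ implies regularity.
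\end{Corollary}

\section{First a priori bounds}\label{f}

In Sections \ref{f} and \ref{cr} we prove Theorem \ref{Tstrong}, so $(\vr,\vt,\vu)$ is the strong solution. Constants $C$ may depend on $M$, $T$, $\Omega$, the constitutive functions and the initial data. They never depend on the time $t<T$ or on the cylinder considered. Estimates over $(0,T)$ are derived on $(0,\tau)$, uniformly in $\tau<T$. Since the solution is regular on $[0,T/2]$, only later times matter. Under either alternative of the theorem, $p$, $e$, $\mu^{\pm1}$, $\eta$, $\kappa^{\pm1}$ are bounded along the solution.

\subsection{Notation and basic identities}

We write $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$ for the norms of $L^q(\Omega)$ and $W^{k,q}(\Omega)$, and $D_t=\partial_t+\vu\cdot\nabla$. The velocity is extended by zero to $R^3$. For $z_0=(t_0,x_0)$ with $x_0\in\overline\Omega$, put
\[
B_r=B_r(x_0),\quad\Omega_r=\Omega\cap B_r,\quad Q_r=(t_0-r^2,t_0]\times B_r,\quad Q_r^\Omega=(t_0-r^2,t_0]\times\Omega_r.
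\]
Fix $r_0\le\min\{1,\sqrt{T/2}\}$ so small that, for all $x_0\in\overline\Omega$ and $r\le r_0$:
\begin{itemize}
\item $\Omega_r$ is star-shaped with respect to a ball of radius $r/8$, so Poincar\'e's inequality holds on $\Omega_r$ with a uniform constant;
\item $|B_r\setminus\Omega|\ge C^{-1}r^3$ whenever $B_{r/2}\not\subset\Omega$.
\end{itemize}
This is possible because $\partial\Omega$ is locally a graph with small slope. A cylinder is \emph{admissible} if $r\le r_0$ and $r^2\le t_0<T$. With $(\vu)_{Q_r}$ denoting the mean value, we set
\[
\Phi(z_0,r)=\Big(r^{-5}\int_{Q_r}|\vu-(\vu)_{Q_r}|^2\Big)^{1/2}.
\]

For a compactly supported field $\vv$ we have $\Delta\vv+\frac13\nabla\Div\vv=2\Div\tD(\vv)$. Hence $\nabla\vv=\mathcal K\tD(\vv)$, where $\mathcal K$ is a Calder\'on-Zygmund operator with kernel $O(|x|^{-3})$. This gives Korn's inequality
\begin{equation}\label{korn}
\|\nabla\vv\|_q\le C_q\|\tD(\vv)\|_q,\qquad\vv\in W^{1,q}_0(\Omega),\ 1<q<\infty.
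\end{equation}

Let $\Xi=\int_M^\vt\kappa(z)\,{\rm d}z$. Gibbs' relation gives $\vr^2e_\vr=p-\vt p_\vt$, so (\ref{en}) becomes
\begin{equation}\label{heat}
c\,D_t\vt-\Delta\Xi=\tS:\nabla\vu-\vt p_\vt\Div\vu.
\end{equation}
It also gives $c-\vr c_\vr=\vt p_{\vt\vt}$. For a locally Lipschitz function $h$ and a level $k>0$, the function $H=\int_k^\vt h(z)c(\vr,z)\,{\rm d}z$ therefore satisfies
\begin{equation}\label{ren}
\partial_tH+\Div(H\vu)=h(\vt)\big(\Delta\Xi+\tS:\nabla\vu\big)-R\Div\vu,
\end{equation}
where
\[
R=h(\vt)\vt p_\vt-\int_k^\vt zh(z)p_{\vt\vt}(\vr,z)\,{\rm d}z
=kh(k)p_\vt(\vr,k)+\int_k^\vt(zh(z))'p_\vt(\vr,z)\,{\rm d}z.
\]
No derivative of $\vr$ occurs on the right of (\ref{ren}).

\subsection{Bounds for the velocity}

Testing (\ref{mom}) with $\vu$ and using (\ref{korn}), we get
\begin{equation}\label{energy}
\sup_{t<T}\|\vu\|_2^2+\int_0^T\|\nabla\vu\|_2^2\le C.
\end{equation}

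\begin{Lemma}\label{Lmor}
On admissible cylinders, $\int_{Q_r}|\nabla\vu|^2\le Cr^{5/2}$ and $\int_{Q_r}|\vu|^2\le Cr^3$.
\end{Lemma}

\begin{Proof}
Let $I=(t_0-r^2,t_0)$ and $r\le L\le1$. Take a standard cut-off function $\varphi(x)$ supported in $B_{2L}$ and equal to $1$ on $B_L$. Multiply (\ref{en}) by $\varphi$ and integrate over $I\times\Omega$. Since $\Xi$ is bounded and $\nabla\Xi\cdot\mathbf n=0$,
\[
\Big|\int_\Omega\varphi\Delta\Xi\Big|=\Big|\int_\Omega\Xi\Delta\varphi-\int_{\partial\Omega}\Xi\,\nabla\varphi\cdot\mathbf n\Big|\le CL.
\]
As $\vr e$ and $p$ are bounded, (\ref{energy}) yields
\[
\int_{I\times B_L}|\tD(\vu)|^2\le CL^3+C\int_{I\times B_{2L}}\Big(\frac{|\vu|}L+|\nabla\vu|\Big)\le CL^{5/2}.
\]
For $L\ge1$ the final bound follows directly from (\ref{energy}). Splitting $\tD(\vu)$ over dyadic annuli in the formula $\nabla\vu=\mathcal K\tD(\vu)$, we find for all $L\ge r$
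\[
\|\nabla\vu\|_{L^2(I\times B_L)}\le C\sum_{j\ge1}2^{-3j/2}\|\tD(\vu)\|_{L^2(I\times B_{2^jL})}\le CL^{5/4}.
\]
The left side is also bounded by a constant. Finally, compare the spatial means of $\vu$ over the balls $B_{2^jr}$, which tend to zero as $j\to\infty$. Poincar\'e's inequality gives
\[
\|\vu\|_{L^2(Q_r)}\le Cr^{3/2}\sum_{j\ge0}(2^jr)^{-1/2}\|\nabla\vu\|_{L^2(I\times B_{2^jr})}\le Cr^{3/2}.
\]
\end{Proof}

\begin{Lemma}\label{L8}
$\vu\in L^8((0,T)\times\Omega)$.
\end{Lemma}

\begin{Proof}
We claim that for $t_0\ge T/2$ and $2r\le r_0$
\begin{equation}\label{poin}
\Phi(z_0,r)\le Cr^{-3/2}\|\nabla\vu\|_{L^2(Q_{2r})}+Cr.
\end{equation}
If $B_r\not\subset\Omega$, then $\vu$ vanishes on a fixed fraction of $B_{2r}$, and (\ref{poin}) is Poincar\'e's inequality. Otherwise, take a cut-off $\varphi\in C_c^\infty(B_r)$ equal to $1$ on $B_{r/2}$, and put $\bar\vu(t)=\int\vr\vu\varphi/\int\vr\varphi$. Then $\|\vu-\bar\vu\|_{L^2(B_r)}\le Cr\|\nabla\vu\|_{L^2(B_r)}$. By (\ref{mass}) and (\ref{mom}),
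\[
\Big(\int\vr\varphi\Big)\bar\vu'=\int\vr(\vu-\bar\vu)\,\vu\cdot\nabla\varphi-\int(\tS-p\tI)\nabla\varphi.
\]
With the second bound of Lemma \ref{Lmor}, the oscillation of $\bar\vu$ over $(t_0-r^2,t_0)$ is at most
\[
Cr^{-4}\Big[\big(r\|\vu\|_{L^2(Q_r)}+r^{5/2}\big)\|\nabla\vu\|_{L^2(Q_r)}+r^5\Big]\le Cr^{-3/2}\|\nabla\vu\|_{L^2(Q_r)}+Cr.
\]
This proves (\ref{poin}).

Consider $\Phi(\cdot,r)$ as a function on $(T/2,T)\times\Omega$. By (\ref{poin}) and Lemma \ref{Lmor}, $\Phi\le Cr^{-1/4}$. By (\ref{poin}), (\ref{energy}) and Fubini's theorem, $\int\Phi^2\le Cr^2$. Hence $\int\Phi^8\le Cr^{1/2}$. Comparing means over dyadic cylinders gives $|\vu(z)|\le C+C\sum_{j\ge1}\Phi(z,2^{-j}r_0)$, and the series converges in $L^8$.
\end{Proof}

\subsection{Positivity of the temperature}

If $\eta=0$, the right side of (\ref{heat}) has no pointwise lower bound. We use an iteration of Moser-Alikakos type \cite{Al}, in which a weighted Korn inequality replaces the bulk viscosity. For other lower bounds on the temperature see \cite{MV,BV}.

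\begin{Lemma}\label{Lpos}
There is $\underline\vt>0$ such that $\vt\ge\underline\vt$ in $[0,T)\times\overline\Omega$.
\end{Lemma}

\begin{Proof}
We may assume (L). The mass is conserved and $\int\vr s$ is nondecreasing. Since $s_\vt>0$, the initial mean entropy $\int\vr_0s(\vr_0,\vt_0)/\int\vr_0$ exceeds some $s_1>\inf s$. Choose $\vt_1>0$ such that $s\le s_1$ for $\vt\le\vt_1$ and $\vr\in[1/M,M]$. As $s$ is bounded above along the solution,
\begin{equation}\label{warm}
C^{-1}\le\int_\Omega\vr(s-s_1)\le C\,|\{\vt(t,\cdot)>\vt_1\}|\qquad\mbox{for all }t<T.
\end{equation}

For $m\ge1$ use (\ref{ren}) with $k=M$ and $h(z)=-m(M/z)^m/z$. Put
\[
J_m=1+H=1+m\int_\vt^M\Big(\frac Mz\Big)^mc(\vr,z)\frac{{\rm d}z}z,\qquad y_m=\int_\Omega J_m,\qquad\phi=\Big(\frac M\vt\Big)^{m/2},
\]
and $\mathcal D=\|\nabla\phi\|_2^2+\|\phi\tD(\vu)\|_2^2$. In this proof the constants do not depend on $m$. By (L), $J_m\le C\phi^2$ and $|R|\le CmJ_m$. Moreover, $h'(\vt)|\nabla\vt|^2\ge4|\nabla\phi|^2$ and $-h(\vt)\ge\phi^2/M$. Integration of (\ref{ren}) gives
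\[
y_m'+C^{-1}\mathcal D\le Cm\int_\Omega J_m|\Div\vu|\le Cm\|J_m^{1/2}\|_{8/3}\|\phi\Div\vu\|_{8/5}.
\]
Let $A=1+\|\vu\|_8$, which belongs to $L^8(0,T)$. Applying (\ref{korn}) to $\phi\vu$, we get
\[
\|\phi\Div\vu\|_{8/5}\le C\|\phi\tD(\vu)\|_{8/5}+C\|\vu\|_8\|\nabla\phi\|_2\le CA\mathcal D^{1/2}.
\]
By (\ref{warm}) and the Sobolev-Poincar\'e inequality, $\|\phi\|_6^2\le C\mathcal D+C^m$.

For $m=1$ we use $J_1^{4/3}\le CJ_1^{5/6}\phi$, which gives $\|J_1^{1/2}\|_{8/3}\le Cy_1^{5/16}\|\phi\|_6^{3/8}$. Young's inequality leads to $y_1'\le CA^{16/5}y_1+C$, so $y_1$ is bounded.

For $m\ge2$ we also have $J_m\le2J_{m/2}\phi$. Hence $J_m^{4/3}\le CJ_{m/2}^{2/3}\phi^2$ and $\|J_m^{1/2}\|_{8/3}\le Cy_{m/2}^{1/4}\|\phi\|_6^{3/4}$. Young's inequality now gives $y_m'\le Cm^8A^8y_{m/2}^2+C^m$. Since $y_m(0)\le C^m$, the numbers $Y_m=\sup_{t<T}y_m$ satisfy
\[
Y_m\le C_1^m+Cm^8Y_{m/2}^2.
\]
Thus $N_j=\max\{C_1,Y_{2^j}^{2^{-j}}\}$ obeys $N_j\le(1+C2^{8j})^{2^{-j}}N_{j-1}$, and $N_j\le C_2$ for all $j$.

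Suppose that $\vt(t,x)<\delta<M$ at some point. Since $c$ is continuous and positive, $y_m(t)\ge\gamma(M/\delta)^m$ with some $\gamma>0$ independent of $m$. Letting $m=2^j\to\infty$, we obtain $\delta\ge M/C_2$.
\end{Proof}

From now on $(\vr,\vt)$ ranges in a compact subset of $(0,\infty)^2$. All constitutive functions and their derivatives are bounded there, and so is $1/c$.

\section{Conditional regularity}\label{cr}

\subsection{Oscillations of the temperature}\label{gr}

Let $w=\pm\vt$. It takes values in the interval $J=\pm[\underline\vt,M]$. Put $G_+=|\nabla\vu|$, $G_-=|\nabla\vu|+|\nabla\vu|^2$ and $\sigma=1/4$. Consider the condition
\begin{equation}\label{M}
\int_{Q_r}\Big(G_\pm+\frac{|\vu|}r\Big)\le Cr^{3+\sigma}\qquad\mbox{for all admissible cylinders.}
\end{equation}
For the upper sign it follows from Lemmas \ref{Lmor}, \ref{L8} and H\"older's inequality, the two terms being $O(r^{15/4})$ and $O(r^{27/8})$. For the lower sign it will be verified in Section \ref{ht}.

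Let $k\in J$, and let $\psi$ be a convex nonincreasing $C^{1,1}$ function vanishing on $[k,\infty)$. Use (\ref{ren}) with $h(z)=\pm\psi'(\pm z)$ and the level $\pm k$. Then
\[
C^{-1}\psi(w)\le H\le C\psi(w),\qquad H+|R|\le C|\psi'(w)|.
\]
For the upper sign, $h(\vt)\tS:\nabla\vu\le0$. Thus for any cut-off $\varphi\ge0$, which need not vanish on $\partial\Omega$,
\begin{equation}\label{loc}
\begin{split}
\ddt\int_\Omega H\varphi^2+\int_\Omega\kappa\psi''(w)|\nabla w|^2\varphi^2\le{}&\int_\Omega H\partial_t\varphi^2+2\int_\Omega\kappa|\psi'(w)||\nabla w|\varphi|\nabla\varphi|\\
&+C\int_\Omega|\psi'(w)|\big(G_\pm\varphi^2+|\vu|\varphi|\nabla\varphi|\big).
\end{split}
\end{equation}
We shall use the parabolic embedding, valid on any interval $I\subset(0,T)$,
\begin{equation}\label{sob}
\|f\|^2_{L^{10/3}(I\times\Omega)}\le C\Big(\sup_I\|f\|_2^2+\int_I\|\nabla f\|_2^2\Big).
\end{equation}

The next two lemmas adapt De Giorgi's iteration and Moser's logarithmic estimate \cite{Mo}. As in Kilpel\"ainen and Mal\'y \cite{KM}, the cylinders shrink to a point, so that the errors need only be controlled in $L^1$.

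\begin{Lemma}\label{LDG}
Assume (\ref{M}) for the chosen sign. There is $\nu>0$ such that if $Q_r$ is admissible, $d>0$, $[k-d,k]\subset J$, and
\[
r^\sigma\le\nu d^2,\qquad r^{-5}\int_{Q_r^\Omega}(k-w)_+^2\le\nu d^2,
\]
then $w(z_0)\ge k-d$.
\end{Lemma}

\begin{Proof}
Let $r_j=2^{-j}r$, $k_j=k-d(1-2^{-j\sigma/2})$ and $Y_j=r_j^{-5}\int_{Q^\Omega_{r_j}}(k_j-w)_+^2$. In (\ref{loc}) take $\psi(z)=\frac12(k_j-z)_+^2$ and a cut-off for $Q_{r_j}$ equal to $1$ on $Q_{r_{j+1}}$. Since $|\psi'(w)|\le M$, (\ref{M}) and (\ref{sob}) give
\[
\|(k_j-w)_+\|^2_{L^{10/3}(Q^\Omega_{r_{j+1}})}\le Cr_j^3(Y_j+r_j^\sigma).
\]
Also $|\{w<k_{j+1}\}\cap Q^\Omega_{r_{j+1}}|\le Cr_j^52^{j\sigma}Y_j/d^2$. By H\"older's inequality,
\[
Y_{j+1}\le C(Y_j+r_j^\sigma)\big(2^{j\sigma}Y_j/d^2\big)^{2/5}.
\]
If $2C\nu^{2/5}\le2^{-\sigma}$, induction yields $Y_j\le\nu d^22^{-j\sigma}$. So $Y_j\to0$, and the claim follows from the continuity of $w$ at $z_0$.
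\end{Proof}

\begin{Lemma}\label{Lgr}
Assume (\ref{M}) for the chosen sign. For each $\ep\in(0,1)$ there is $\delta\in(0,1/4)$ with the following property. If $Q_r$ is admissible, $\ell\in J$, $\omega>0$, and
\[
w\ge\ell\ \mbox{in }Q_r^\Omega,\qquad|\{w\ge\ell+\omega\}\cap Q^\Omega_{r/2}|\ge\ep r^5,\qquad r^\sigma\le\delta\omega^2,
\]
then $w\ge\ell+\delta\omega$ in $Q^\Omega_{\delta r}$.
\end{Lemma}

\begin{Proof}
Note that $\ell+\omega\in J$ and $\omega\le M$. Put $\xi=\sqrt\ep/2$. Let $E$ be the set of $t\in(t_0-r^2/4,t_0-\xi^2r^2)$ for which $|\{w(t,\cdot)\ge\ell+\omega\}\cap\Omega_{r/2}|\ge\ep r^3$. Since $|B_{r/2}|\le r^3$, we have $|E|\ge\ep r^2/2$.

Let $\chi(y)=y-1-\log y$ for $0<y\le1$ and $\chi(y)=0$ for $y\ge1$. For $\beta\in(0,1/4)$, to be chosen, set
\[
\psi(z)=\chi\Big(\frac{z-\ell}\omega+\beta\Big),\qquad z\ge\ell.
\]
Then $\psi''\ge(\psi')^2$ and $|\psi'|\le1/(\beta\omega)$. Let $\varphi(x)$ be a radially nonincreasing cut-off for $B_r$, equal to $1$ on $B_{r/2}$. By (\ref{loc}) with $k=\ell+\omega$, the function $y=r^{-3}\int_\Omega H\varphi^2$ satisfies
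\[
y'+C^{-1}r^{-3}\int_\Omega|\nabla\psi(w)|^2\varphi^2\le g:=\frac C{r^2}+\frac C{r^3\beta\omega}\int_{B_r}\Big(G_\pm+\frac{|\vu|}r\Big).
\]
If $\delta\le\beta/M$, then $r^\sigma\le\beta\omega$, and (\ref{M}) gives $\int_{t_0-r^2}^{t_0}g\le C$.

For $t\in E$, the function $\psi(w)$ vanishes on a subset of $\Omega_{r/2}$ of measure at least $\ep r^3$. Hence
\[
\int_{\Omega_L}\psi(w)^2\le C_\ep r^2\int_{\Omega_L}|\nabla\psi(w)|^2,\qquad r/2\le L\le r.
\]
Since $\varphi^2$ is an average of the indicator functions of these balls $B_L$, the same inequality holds with the weight $\varphi^2$. It follows that
\[
y'+C_\ep^{-1}r^{-2}1_E\,y^2\le g.
\]
The function $\tilde y(t)=y(t)-\int_{t_0-r^2}^tg$ is nonincreasing. While it is positive, $(1/\tilde y)'\ge C_\ep^{-1}r^{-2}1_E$. Therefore $y\le C_\ep$ on $(t_0-\xi^2r^2,t_0]$, with a constant independent of $\beta$. For these times,
\[
|\{w(t,\cdot)<\ell+\beta\omega\}\cap\Omega_{r/2}|\le C_\ep r^3/\chi(2\beta).
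\]
For $z_1\in Q^\Omega_{\xi r/2}(z_0)$ we have $Q_{\xi r/2}(z_1)\subset Q_{\xi r}(z_0)$, and so
\[
(\xi r/2)^{-5}\int_{Q^\Omega_{\xi r/2}(z_1)}(\ell+\beta\omega-w)_+^2\le C_\ep(\beta\omega)^2/\chi(2\beta).
\]
Fix $\beta=\beta(\ep)$ such that $C_\ep/\chi(2\beta)\le\nu/4$. Then take $\delta\le\min\{\beta/M,\beta/2,\nu\beta^2/4,\xi/2\}$. Lemma \ref{LDG} with $k=\ell+\beta\omega$ and $d=\beta\omega/2$ gives $w(z_1)\ge\ell+\beta\omega/2$.
\end{Proof}

We measure the oscillation of the temperature by
\[
\Theta(z_0,r)=\min_{\underline\vt\le k\le M}\ r^{-5}\int_{Q_r^\Omega}|\vt-k|.
\]

\begin{Proposition}\label{Pbad}
For each $\ep>0$ there is $N_\ep$ such that, for every $z_0\in[T/2,T)\times\overline\Omega$, at most $N_\ep$ of the radii $r=2^{-j}r_0$, $j\ge1$, satisfy $\Theta(z_0,r)>\ep$.
\end{Proposition}

\begin{Proof}
The function $\ell(r)=\inf_{Q_r^\Omega}\vt$ is nonincreasing, with values in $[\underline\vt,M]$. If $\Theta(z_0,r)>\ep$, then $\int_{Q_r^\Omega}(\vt-\ell(2r))>\ep r^5$. Since $|Q_r|\le5r^5$,
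\[
|\{\vt\ge\ell(2r)+\ep/10\}\cap Q_r^\Omega|\ge\ep r^5/(2M).
\]
Apply Lemma \ref{Lgr} to $w=\vt$ on $Q_{2r}$. There are $\delta,r_\ep>0$, depending only on $\ep$, such that for $r\le r_\ep$
\[
\ell(2\delta r)\ge\ell(2r)+\delta\ep/10.
\]
Hence at most $10M/(\delta\ep)$ of the corresponding intervals $(2\delta r,2r)$ can be pairwise disjoint. Each of them meets only a bounded number of the others. The number of radii $2^{-j}r_0>r_\ep$ is also bounded in terms of $\ep$.
\end{Proof}

\subsection{H\"older estimates, velocity}\label{hv}

Let $Q_r$ be admissible. Put $\mathbf a=(\vu)_{Q_r}$ if $B_{r/2}\subset\Omega$, and $\mathbf a=0$ otherwise. In the second case $\vu$ vanishes on a fixed fraction of $Q_r$. So in both cases $\vv=\vu-\mathbf a$ satisfies $\int_{Q_r}|\vv|^2\le Cr^5\Phi(z_0,r)^2$.

Test (\ref{mom}) with $\vv\varphi^2$, where $\varphi$ is a cut-off for $Q_{r/2}$ equal to $1$ on $Q_{r/4}$. Note that $\vv\varphi$ vanishes on $\partial\Omega$. Writing $\tS[\cdot]=\tS(\vt,\cdot)$, we have by symmetry
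\[
\tS[\nabla\vv]:\nabla(\vv\varphi^2)=\tS[\nabla(\vv\varphi)]:\nabla(\vv\varphi)-\tS[\vv\otimes\nabla\varphi]:(\vv\otimes\nabla\varphi).
\]
The convective term is at most $C\|\vu\|_{L^5}\|\vv\varphi\|_{L^{10/3}}\|\vv\otimes\nabla\varphi\|_{L^2}$, with norms over $Q_r$, and the pressure is bounded. By (\ref{korn}), (\ref{sob}) and Lemma \ref{L8},
\begin{equation}\label{cacc}
\sup_{t_0-r^2/16<t\le t_0}\int_{B_{r/4}}|\vu-\mathbf a|^2+\int_{Q_{r/4}}|\nabla\vu|^2\le Cr^3\big(\Phi(z_0,r)+r\big)^2.
\end{equation}

\begin{Lemma}\label{Ldec}
There is $C_0$ such that for every $\xi\in(0,1/16)$ one can find $\ep>0$ with the following property. If $Q_r$ is admissible and
\[
r\le\ep,\qquad r\le\ep\,\Phi(z_0,r),\qquad\Theta(z_0,r)\le\ep,
\]
then $\Phi(z_0,\xi r)\le C_0\xi\,\Phi(z_0,r)$.
\end{Lemma}

\begin{Proof}
The constant $C_0$ will be fixed at the end, independently of $\xi$. Suppose that the conclusion fails on cylinders $Q_{r_n}(t_n,x_n)$ that satisfy the hypotheses with $\ep=1/n$. Let $\Phi_n$ and $\mathbf a_n$ be the corresponding quantities. In the variables $s=(t-t_n)/r_n^2$, $y=(x-x_n)/r_n$, define
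\[
\vv_n=(\vu-\mathbf a_n)/\Phi_n,\qquad\vu_n=r_n\vu,\qquad\vr_n=\vr,\qquad\vt_n=\vt.
\]
In the rescaled domain $\Omega^n$ we have $\partial_s\vr_n+\Div(\vr_n\vu_n)=0$ and
\[
\partial_s(\vr_n\vv_n)+\Div(\vr_n\vv_n\otimes\vu_n)=\Div\tS(\vt_n,\nabla\vv_n)-\frac{r_n}{\Phi_n}\nabla p(\vr_n,\vt_n).
\]
Here $r_n/\Phi_n\to0$, and $\|\vu_n\|_{L^5(Q_1)}\le Cr_n^{3/8}\to0$ by Lemma \ref{L8}. By (\ref{cacc}), $\vv_n$ is bounded in $L^\infty_sL^2_y\cap L^2_sW^{1,2}_y$ on $Q_{1/4}$, hence in $L^{10/3}(Q_{1/4})$. The bounds do not depend on $\xi$.

We pass to a subsequence. Either $B_{1/2}\subset\Omega^n$ for all $n$, and we put $\Omega^\infty=R^3$; or $\Omega^n$ converges locally to a half-space $\Omega^\infty$, and $\vv_n=0$ outside $\Omega^n$. Moreover, $\vv_n\rightharpoonup\vv$ in $L^2_sW^{1,2}_y$, with $\vv=0$ outside $\Omega^\infty$. Inside $\Omega^\infty$, $\vt_n$ converges in measure to a constant $k\in[\underline\vt,M]$, and $\vr_n\to\vr_\infty$ weakly-$*$. We have $1/M\le\vr_\infty\le M$, and the equation of continuity shows that $\vr_\infty$ does not depend on $s$.

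The convergence of $\vv_n$ is strong, by an argument familiar from Lions \cite{Li}. Let $B$ be a ball compactly contained in $\Omega^\infty\cap B_{1/4}$. The time derivatives of $\vr_n$ and $\vr_n\vv_n$ are bounded in $L^2_sW^{-1,2}(B)$. By the Aubin-Lions lemma, both sequences are relatively compact in that space. Pairing them with $\vv_n$, we see that $\vr_n\vv_n\to\vr_\infty\vv$ and $\vr_n|\vv_n|^2\to\vr_\infty|\vv|^2$ in distributions. Hence $\int\vr_n|\vv_n-\vv|^2\varphi\to0$ for $\varphi\in C_c^\infty(B)$. Together with $\vr_n\ge1/M$ and the bound in $L^{10/3}$, this gives $\vv_n\to\vv$ in $L^2(Q_{1/4})$.

The limit solves
\[
\vr_\infty(y)\partial_s\vv=\Div\tS(k,\nabla\vv)\quad\mbox{in }Q_{1/4}\cap\{y\in\Omega^\infty\},\qquad\vv|_{\partial\Omega^\infty}=0.
\]
The coefficients do not depend on $s$. So we may mollify in time with a one-sided kernel and differentiate in $s$. Testing with $\vv\varphi^2$ and with $\partial_s\vv\,\varphi^2$ gives, for concentric cylinders $Q''\subset Q'\subset Q$ of different radii,
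\[
\|\partial_s\vv\|_{L^2(Q'')}\le C\|\nabla\vv\|_{L^2(Q')}\le C\|\vv\|_{L^2(Q)}.
\]
By iteration, $\partial_s^j\vv$ is bounded in $L^2_sW^{1,2}_y$ on $Q_{1/8}$ for $j\le3$. Hence it is bounded in $L^\infty_sL^6_y$ for $j\le2$. The local $W^{2,6}$ estimates for the Lam\'e system with constant coefficients \cite{ADN}, in the interior and at a flat boundary, now apply to $\vv$ and $\partial_s\vv$. They give $|\nabla\vv|+|\partial_s\vv|\le C$ in $Q_{1/16}$, uniformly in $\vr_\infty$, $k$ and $\Omega^\infty$. Therefore
\[
\lim_{n\to\infty}\frac{\Phi((t_n,x_n),\xi r_n)}{\Phi_n}=\Big(\xi^{-5}\int_{Q_\xi}|\vv-(\vv)_{Q_\xi}|^2\Big)^{1/2}\le C_1\xi,
\]
where $C_1$ is independent of $\xi$ and of the sequence. For $C_0=C_1+1$ this is a contradiction.
\end{Proof}

\begin{Proposition}\label{Pu}
For every $\alpha\in(0,1)$ and all admissible cylinders,
\[
\sup_{t<T}\|\vu(t,\cdot)\|_{C^\alpha(\overline\Omega)}\le C_\alpha,\qquad\int_{Q_r}|\nabla\vu|^2\le C_\alpha r^{3+2\alpha}.
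\]
\end{Proposition}

\begin{Proof}
Choose $\xi=2^{-i}<1/16$ with $C_0\xi\le\xi^\alpha$, and let $\ep$ be given by Lemma \ref{Ldec}. Fix a radius $r_1=2^{-j}r_0\le\ep$, $j\ge1$, and put $r_{n+1}=\xi r_n$. For $t_0\ge T/2$ write $\Phi_n=\Phi(z_0,r_n)$. Then $\Phi_1\le C$ by (\ref{energy}), and always $\Phi_{n+1}\le\xi^{-5/2}\Phi_n$. If $\Theta(z_0,r_n)\le\ep$, then either Lemma \ref{Ldec} applies or $\Phi_n<r_n/\ep$. In both cases
\[
\Phi_{n+1}\le\xi^\alpha\Phi_n+\xi^{-5/2}r_n/\ep.
\]
Thus $X_n=\Phi_n/r_n^\alpha$ satisfies $X_{n+1}\le X_n+Cr_n^{1-\alpha}$, except for at most $N_\ep$ indices by Proposition \ref{Pbad}. At these, $X_{n+1}\le\xi^{-5/2-\alpha}X_n$. Consequently
\[
X_n\le\xi^{-(5/2+\alpha)N_\ep}\Big(X_1+C\sum_{j\ge1}r_j^{1-\alpha}\Big)\le C_\alpha.
\]
So $\Phi(z_0,r)\le C_\alpha r^\alpha$, uniformly in $z_0$. The first assertion follows from Campanato's characterization of H\"older functions and the boundary condition. The second follows from (\ref{cacc}).
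\end{Proof}

\subsection{H\"older estimates, temperature}\label{ht}

By Proposition \ref{Pu}, condition (\ref{M}) holds for both signs. Let $\omega(r)$ be the oscillation of $\vt$ over $Q_r^\Omega$. One of the functions $\pm\vt$ exceeds its infimum over $Q_r^\Omega$ by at least $\omega(r)/2$ on half of $Q^\Omega_{r/2}$. Lemma \ref{Lgr} then gives, with a fixed $\delta$,
\[
\omega(\delta r)\le\max\big\{(1-\delta/2)\,\omega(r),\ Cr^{\sigma/2}\big\}.
\]
Iterating, we find $\alpha_0\in(0,1)$ such that
\begin{equation}\label{thol}
\|\vt\|_{C^{\alpha_0}([0,T)\times\overline\Omega)}\le C.
\end{equation}

\subsection{Elliptic estimates}\label{el}

Put $\lambda=\frac13+\eta(\vt)/\mu(\vt)$ and $\mathcal B\vv=\Delta\vv+\nabla(\lambda\Div\vv)$. Computing the divergence of $(\tS-p\tI)/\mu$, we write (\ref{mom}) as
\[
\mathcal B\vu=\nabla(p/\mu)+\mathbf F,\qquad\mathbf F=\frac\vr\mu D_t\vu+(\tS-p\tI)\nabla\frac1\mu.
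\]
Thus $|\mathbf F|\le C|D_t\vu|+C|\nabla\vt|(1+|\nabla\vu|)$. At each time we split $\vu=\vv+\vw$, where
\[
\mathcal B\vw=\nabla(p/\mu),\qquad\mathcal B\vv=\mathbf F,\qquad\vv|_{\partial\Omega}=\vw|_{\partial\Omega}=0.
\]
The operator $\mathcal B$ is in divergence form and satisfies the Legendre condition. By (\ref{thol}), its coefficients are H\"older continuous uniformly in time. For such operators, the Dirichlet problem $\mathcal B\vw=\Div\mathbb F$ obeys $\|\nabla\vw\|_{BMO}+\|\nabla\vw\|_q\le C_q\|\mathbb F\|_\infty$ for all $q<\infty$, see Acquistapace \cite{Ac}. Hence, by Proposition \ref{Pu},
\begin{equation}\label{w}
\|\nabla\vw\|_{BMO}+\|\nabla\vw\|_q\le C_q,\qquad\|\vv\|_{C^\alpha}\le C_\alpha\qquad(q<\infty,\ \alpha<1).
\end{equation}
For fields $\mathbf f$ vanishing on $\partial\Omega$ we also have \cite{ADN}
\begin{equation}\label{adn}
\|\mathbf f\|_{2,q}\le C_q\big(\|\Delta\mathbf f+\lambda\nabla\Div\mathbf f\|_q+\|\mathbf f\|_q\big),\qquad1<q<\infty.
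\end{equation}

We need the interpolation inequality
\begin{equation}\label{int}
\|\nabla f\|_q^q\le C\|f\|_{C^\alpha}^{q-2}\|f\|_{2,2}^2\qquad\mbox{if }q>2,\ (1-\alpha)(q-2)<2.
\end{equation}
To see it, extend $f$ to $R^3$ and let $f_\delta$ be its mollification. The function $\nabla(f_\delta-f_{2\delta})$ is at most $C\delta\|f\|_{2,2}$ in $L^2$ and at most $C\delta^{\alpha-1}\|f\|_{C^\alpha}$ in $L^\infty$. The resulting $L^q$ bounds are summable over dyadic $\delta\le1$.

Now set
\[
X=1+\|\nabla\vv\|_4^4+\|\nabla\Xi\|_4^4,\qquad Y=\|D_t\vu\|_2^2+\|D_t\vt\|_2^2,\qquad Z=\|\vv\|_{2,2}^2+\|\Xi\|_{2,2}^2.
\]
By (\ref{w}), (\ref{adn}) and the Neumann estimate for (\ref{heat}), $Z\le C(Y+X)$. Inequality (\ref{int}) with $\alpha=\alpha_0$ and some $q>4$ gives $X\le C(1+Z^{4/q})$. Since $4/q<1$,
\begin{equation}\label{XYZ}
Z\le C(1+Y),\qquad X+\|\nabla\vu\|_4^4\le\ep Y+C_\ep\quad\mbox{for every }\ep>0.
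\end{equation}

\subsection{Energy estimates for the material derivatives}

Write (\ref{mom}) as $\vr D_t\vu=\Div\tT$, where $\tT=\tS-p\tI$. Test it with $D_t\vu$, which vanishes on $\partial\Omega$. We have $|\nabla D_t\vu-D_t\nabla\vu|\le|\nabla\vu|^2$, $|D_tp|\le C(|D_t\vt|+|\nabla\vu|)$, and
\[
\tT:D_t\nabla\vu=D_t\big(\tfrac12\tS:\nabla\vu-p\Div\vu\big)-\tfrac12D_t\vt\ \partial_\vt\tS:\nabla\vu+D_tp\,\Div\vu.
\]
Therefore
\[
\ddt\int_\Omega\big(\tfrac12\tS:\nabla\vu-p\Div\vu\big)+\int_\Omega\vr|D_t\vu|^2\le C\int_\Omega\Big(1+|\nabla\vu|^3+|D_t\vt|(1+|\nabla\vu|^2)\Big).
\]
Next, test (\ref{heat}) with $\partial_t\Xi=\kappa D_t\vt-\vu\cdot\nabla\Xi$. As $\vu$ is bounded,
\[
\frac12\ddt\|\nabla\Xi\|_2^2+C^{-1}\|D_t\vt\|_2^2\le C\int_\Omega\big(1+|\nabla\vu|^4+|\nabla\Xi|^2\big).
\]
Add the two inequalities and use (\ref{XYZ}) with a small $\ep$. The differentiated functional is bounded below by (\ref{korn}). We obtain $\int_0^T(X+Y+Z)\le C$. Apply (\ref{int}) to $\vv$ once more, now with $\alpha$ close to $1$. Together with (\ref{w}), this gives
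\begin{equation}\label{Lq}
\nabla\vu\in L^q((0,T)\times\Omega)\ \mbox{for all }q<\infty,\qquad\nabla\Xi\in L^4((0,T)\times\Omega)\cap L^2(0,T;L^6).
\end{equation}

We now gain some integrability for $D_t\vt$ by a perturbation argument used by Ca\~nizo, Desvillettes and Fellner \cite{CDF}. Let $b=\kappa/c$, so that $0<b_1\le b\le b_2$, and put $\bar b=(b_1+b_2)/2$. By (\ref{heat}) and (\ref{Lq}), the function $\zeta=\Xi-\Xi(0,\cdot)$ solves
\[
\partial_t\zeta-\bar b\Delta\zeta=(b-\bar b)\Delta\zeta+g,\qquad g\in L^4((0,T)\times\Omega),
\]
with zero initial and Neumann data. For the heat operator on the left, consider the map sending the right side to $\bar b\Delta\zeta$. It has norm at most $1$ in $L^2$, as one sees by testing with $\Delta\zeta$. It is bounded in $L^4$ by maximal regularity \cite{LSU}. By the Riesz-Thorin theorem, its norm in $L^q$ is at most $1+o(1)$ as $q\downarrow2$. Since $|b-\bar b|/\bar b\le(b_2-b_1)/(b_2+b_1)<1$, the term $(b-\bar b)\Delta\zeta$ can be absorbed for some $q_1>2$. Hence
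\begin{equation}\label{mey}
D_t\vt\in L^{q_1}((0,T)\times\Omega).
\end{equation}

Finally, apply the operator $f\mapsto\partial_tf+\Div(f\vu)$ to $\vr D_t\vu=\Div\tT$. With summation over $j$ and $k$,
\[
\vr D_t^2u_i=\partial_k\big(D_t\tT_{ik}+\tT_{ik}\Div\vu-\tT_{ij}\partial_ju_k\big).
\]
The expression in brackets differs from $\tS_{ik}(\vt,\nabla D_t\vu)$ by at most $C(1+|\nabla\vu|^2)+C|D_t\vt|(1+|\nabla\vu|)$. This bound belongs to $L^2((0,T)\times\Omega)$ by (\ref{Lq}) and (\ref{mey}). Testing with $D_t\vu$ and using (\ref{korn}), we conclude that
\begin{equation}\label{A2}
D_t\vu\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2}).
\end{equation}

\subsection{The density gradient and maximal regularity}\label{dens}

Fix $q=11/2$, so that $1/q=1/6+1/66$. By (\ref{Lq}) and (\ref{A2}),
\[
A:=1+\|D_t\vu\|_6+\|\nabla\vt\|_6\big(1+\|\nabla\vu\|_{66}\big)\in L^1(0,T).
\]
Estimates (\ref{w}) and (\ref{adn}) give $\|\vv\|_{2,q}\le CA$ and $\|\vw\|_{2,q}\le C(A+\|\nabla\vr\|_q)$. For any function $f$ and $0<\delta\le r_0$, comparing the means of $f$ over the sets $\Omega_{2^j\delta}$ yields
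\[
\|f\|_\infty\le C\big(\|f\|_{BMO}+\|f\|_2\big)\big(1+|\log\delta|\big)+C\delta^{1-3/q}\|f\|_{1,q}.
\]
Take $f=\nabla\vw$ and optimize in $\delta$. Since also $\|\nabla\vv\|_\infty\le CA$, we get
\[
\|\nabla\vu\|_\infty\le CA+C\log\big(2+\|\nabla\vr\|_q\big).
\]
Differentiating (\ref{mass}) gives $\ddt\|\nabla\vr\|_q\le C\|\nabla\vu\|_\infty\|\nabla\vr\|_q+C\|\vu\|_{2,q}$. Thus $y=\log(2+\|\nabla\vr\|_q)$ satisfies $y'\le C(A+y)$, and
\begin{equation}\label{rho}
\nabla\vr\in L^\infty(0,T;L^q),\qquad\partial_t\vr\in L^q((0,T)\times\Omega).
\end{equation}
As $q>4$, the density is uniformly H\"older continuous on $[0,T)\times\overline\Omega$.

The equations for $\Xi$ and $\vu$ have the form
\[
\partial_t\Xi+\vu\cdot\nabla\Xi-\frac\kappa c\Delta\Xi=g_1,\qquad\partial_t\vu-\frac\mu\vr\big(\Delta\vu+\lambda\nabla\Div\vu\big)=\mathbf g_2,
\]
where $|g_1|\le C(1+|\nabla\vu|^2)$ and $|\mathbf g_2|\le C(1+|\nabla\Xi|)(1+|\nabla\vu|)+C|\nabla\vr|$. Their coefficients are now H\"older continuous, and the initial data lie in $W^{2,6}$ and satisfy the boundary conditions. So maximal $L^q$ regularity applies \cite{LSU,DHP}: a right side in $L^q$ gives a solution in $W^{2,1}_q=L^q(0,T;W^{2,q})\cap W^{1,q}(0,T;L^q)$. For $q>5$, functions in this space have bounded gradients. Treating first $\Xi$ and then $\vu$, we obtain
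\begin{equation}\label{lip}
\Xi,\vu\in W^{2,1}_q,\qquad\nabla\Xi,\nabla\vu\in L^\infty((0,T)\times\Omega).
\end{equation}

\subsection{Full regularity}\label{full}

Let $U=(\vu,\Xi)$ and $V=\partial_tU$. The two parabolic equations read
\begin{equation}\label{sys}
\partial_tU=\mathbb A(\vr,\Xi)\nabla^2U+\mathbf g(\vr,U,\nabla U)+\mathbf h(\vr,\Xi)\nabla\vr,
\end{equation}
with smooth $\mathbb A$, $\mathbf g$, $\mathbf h$. Up to positive scalar factors, the principal part consists of $\Delta+\lambda\nabla\Div$ and $\Delta$, and $\lambda$ is Lipschitz in $x$. By (\ref{rho}), (\ref{lip}) and elliptic regularity,
\begin{equation}\label{ell3}
\begin{gathered}
\|\vu\|_{3,2}\le C\big(1+\|\partial_t\vu\|_{1,2}+\|\vr\|_{2,2}+\|U\|_{2,2}\big),\\
\|\Xi\|_{3,2}\le C\big(1+\|\partial_t\Xi\|_{1,2}+\|U\|_{2,2}\big),\qquad\|U\|_{2,2}\le C\big(1+\|V\|_2\big).
\end{gathered}
\end{equation}
By (\ref{A2}) and (\ref{lip}), $\partial_t\vu\in L^2(0,T;W^{1,2})$ and $U\in L^2(0,T;W^{2,2})$. The equation of continuity gives $\ddt\|\vr\|_{2,2}\le C(\|\vr\|_{2,2}+\|\vu\|_{3,2})$, where we used $\||\nabla^2\vu||\nabla\vr|\|_2\le\|\nabla^2\vu\|_6\|\nabla\vr\|_3$. By Gronwall's lemma,
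\[
\vr\in L^\infty(0,T;W^{2,2}),\qquad\partial_t\vr\in L^2(0,T;W^{1,2}).
\]

Differentiating (\ref{sys}) in time, we get
\[
|\partial_tV-\mathbb A\nabla^2V|\le C|\nabla V|+C|\nabla\partial_t\vr|+C\big(|V|+|\partial_t\vr|\big)\big(1+|\nabla^2U|+|\nabla\vr|\big).
\]
The first term is of lower order. The others belong to $L^2((0,T)\times\Omega)$, because $q>4$. The function $V$ satisfies the same homogeneous boundary conditions as $U$. By (\ref{data}), $V(0,\cdot)\in W^{1,2}$ and its velocity part vanishes on $\partial\Omega$. Maximal $L^2$ regularity yields $V\in L^\infty(0,T;W^{1,2})\cap L^2(0,T;W^{2,2})$. By (\ref{ell3}), $U\in L^\infty(0,T;W^{3,2})$.

Since $W^{2,2}$ is an algebra, one more elliptic estimate gives $\|\vu\|_{4,2}\le C(1+\|V\|_{2,2}+\|\vr\|_{3,2})$. The equation of continuity gives $\ddt\|\vr\|_{3,2}\le C(\|\vr\|_{3,2}+\|\vu\|_{4,2})$. A last application of Gronwall's lemma shows that
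\begin{equation}\label{final}
\sup_{t<T}\|(\vr,\vt,\vu)(t,\cdot)\|_{3,2}\le C.
\end{equation}

\section{Conclusion}\label{c}

By (\ref{hyp}), Lemma \ref{Lpos} and (\ref{final}), the quantity in Proposition \ref{Ploc} is bounded on $[0,T)$. Hence $T<\Tm$, and Theorem \ref{Tstrong} is proved.

For Theorem \ref{Tweak}, put $T'=\min\{T,\Tm\}$. By Proposition \ref{Pws}, the weak solution is the strong one on $[0,T')$, so the latter satisfies (\ref{hyp}) there. Since (W) implies (L), Theorem \ref{Tstrong} gives $T'<\Tm$. Thus $T<\Tm$. Uniqueness follows from Proposition \ref{Pws}.

For Corollary \ref{Cor} it suffices to verify (\ref{hyp}) for the strong solution on $[0,T')$. The bounds on $\vr$ follow by integrating $D_t\log\vr=-\Div\vu$ along trajectories. This settles case (i). In case (ii), (\ref{cW}) shows that $\mu/c\le C$ for $\vt\ge1$. On that set, (\ref{heat}) gives
\[
D_t\vt-c^{-1}\Div(\kappa\nabla\vt)\le C\|\tD(\vu)\|_\infty^2+\|\Div\vu\|_\infty\,\vt,
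\]
and the comparison principle bounds $\vt$ from above.

\medskip

We close with some comments on the hypotheses.

\begin{enumerate}
\item We assumed smooth constitutive functions and a smooth boundary for the sake of the local theory and of Section \ref{full}. Given the strong solution, the proof of (\ref{lip}) uses only $\mu,\eta,\kappa\in C^1$, $p,e\in C^2$ and $\partial\Omega\in C^{2+\nu}$. Its conclusion $\nabla\vu\in L^\infty$ is exactly the hypothesis of the main theorem of \cite{FNS}.

\item We have not proved Nash's criterion in its literal form, with upper bounds on $\vr$ and $\vt$ only. For the perfect gas with constant coefficients that form is known \cite{FWZ}. Our essential use of $\vr\ge1/M$ is in Lemma \ref{Ldec}. If $\vr_\infty$ may vanish, the limit problem is partly elliptic, and its solutions need not be regular in time.

\item The authors of \cite{FNS} expect that $\nabla\vu\in L^1(0,T;L^\infty)$ alone implies regularity. This is not proved here. Corollary \ref{Cor} gives it under the additional bound on $\vt$ that was also assumed in \cite{FJO}, and with the time exponent $2$ without that bound. It also shows that a singularity compatible with $\Div\vu\in L^1(0,T;L^\infty)$ must have unbounded temperature.
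\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABC} A. Abbatiello, D. Basari\'c, N. Chaudhuri. On a blow-up criterion for the Navier-Stokes-Fourier system under general equations of state. arXiv:2310.12230.

\bibitem{Ac} P. Acquistapace. On BMO regularity for linear elliptic systems. \emph{Ann. Mat. Pura Appl.} 161 (1992), 231--269.

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II. \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.

\bibitem{Al} N. D. Alikakos. $L^p$ bounds of solutions of reaction-diffusion equations. \emph{Comm. Partial Differential Equations} 4 (1979), 827--868.

\bibitem{BV} E. Baer, A. Vasseur. A bound from below on the temperature for the Navier-Stokes-Fourier system. \emph{SIAM J. Math. Anal.} 45 (2013), 2046--2063.

\bibitem{BFM} D. Basari\'c, E. Feireisl, H. Mizerov\'a. Conditional regularity for the Navier-Stokes-Fourier system with Dirichlet boundary conditions. arXiv:2301.13496.

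\bibitem{CDF} J. A. Ca\~nizo, L. Desvillettes, K. Fellner. Improved duality estimates and applications to reaction-diffusion equations. \emph{Comm. Partial Differential Equations} 39 (2014), 1185--1204.

\bibitem{CMPY} N. Chaudhuri, P. B. Mucha, T. Piasecki, J. Yang. Regularity aspects of temperature in heat-conducting fluid systems via De Giorgi methods. arXiv:2610.23802.

\bibitem{DHP} R. Denk, M. Hieber, J. Pr\"uss. Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data. \emph{Math. Z.} 257 (2007), 193--224.

\bibitem{FJO} J. Fan, S. Jiang, Y. Ou. A blow-up criterion for compressible viscous heat-conductive flows. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 337--350.

\bibitem{FN} E. Feireisl, A. Novotn\'y. \emph{Singular Limits in Thermodynamics of Viscous Fluids}. Birkh\"auser, 2009.

\bibitem{FN12} E. Feireisl, A. Novotn\'y. Weak-strong uniqueness property for the full Navier-Stokes-Fourier system. \emph{Arch. Ration. Mech. Anal.} 204 (2012), 683--706.

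\bibitem{FNS} E. Feireisl, A. Novotn\'y, Y. Sun. A regularity criterion for the weak solutions to the Navier-Stokes-Fourier system. \emph{Arch. Ration. Mech. Anal.} 212 (2014), 219--239. Numbering refers to arXiv:1209.3393.

\bibitem{FS} E. Feireisl, Y. Sun. Conditional regularity of very weak solutions to the Navier-Stokes-Fourier system. Preprint 42-2014, Institute of Mathematics, Czech Academy of Sciences.

\bibitem{FWZ} E. Feireisl, H. Wen, C. Zhu. On Nash's conjecture for models of viscous, compressible, and heat conducting fluids. \emph{Math. Ann.} 390 (2024).

\bibitem{Ho} D. Hoff. Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data. \emph{J. Differential Equations} 120 (1995), 215--254.

\bibitem{HLW} X. Huang, J. Li, Y. Wang. Serrin-type blowup criterion for full compressible Navier-Stokes system. \emph{Arch. Ration. Mech. Anal.} 207 (2013), 303--316.

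\bibitem{KM} T. Kilpel\"ainen, J. Mal\'y. The Wiener test and potential estimates for quasilinear elliptic equations. \emph{Acta Math.} 172 (1994), 137--161.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Uraltseva. \emph{Linear and Quasilinear Equations of Parabolic Type}. AMS, 1968.

\bibitem{Li} P.-L. Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol. 2}. Oxford University Press, 1998.

\bibitem{MV} A. Mellet, A. Vasseur. A bound from below for the temperature in compressible Navier-Stokes equations. \emph{Monatsh. Math.} 157 (2009), 143--161.

\bibitem{Mo} J. Moser. A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.} 17 (1964), 101--134.

\bibitem{Na} J. Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{SWZ} Y. Sun, C. Wang, Z. Zhang. A Beale-Kato-Majda criterion for three dimensional compressible viscous heat-conductive flows. \emph{Arch. Ration. Mech. Anal.} 201 (2011), 727--742.

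\bibitem{Va} A. Valli. An existence theorem for compressible viscous fluids. \emph{Ann. Mat. Pura Appl.} 130 (1982), 197--213.

\bibitem{WZ} H. Wen, C. Zhu. Blow-up criterions of strong solutions to 3D compressible Navier-Stokes equations with vacuum. \emph{Adv. Math.} 248 (2013), 534--572.

\end{thebibliography}

\end{document}
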